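# Newforms for quadratic orders and the Hecke kernel at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlton showed that the component of determinant −1 dominates the moduli surface of pairs of elliptic curves with isomorphic $N$-torsion. He computed the excess, the Hecke kernel, in prime level and weight $(2,2)$. We determine all Hecke eigenspaces on all components, with their dimensions, in every level and weight. This gives a basis of the Hecke kernel in general, and a class number formula for its dimension in all weights at least 2. We prove the multiplicity and class number formulas for every totally real quadratic order over a totally real field. The main tool is a local newvector theorem governed by the Asai conductor.

## 1. Introduction

### 1.1. Known results

For $\varepsilon\in(\mathbb Z/N)^\times$, let $\Gamma_\varepsilon(N)\subset SL_2(\mathbb Z)^2$ be defined by the following congruences between matrix entries:
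$$a_1\equiv a_2,\quad b_1\equiv\varepsilon b_2,\quad \varepsilon c_1\equiv c_2,\quad d_1\equiv d_2\pmod N.$$
Let $S_k(N,\varepsilon)$ be its space of cusp forms of weight $k=(k_1,k_2)$, expanded in $q_j=e^{2\pi iz_j/N}$. In weight $(2,2)$, its dimension is the geometric genus of the component of determinant $\varepsilon$. Let $\mathbb T$ be the algebra generated by Carlton's operators $T_{n_1,n_2}$, for $n_1\equiv n_2 \pmod N$ prime to $N$.

Let $\overline S_k(N,\varepsilon)$ be the quotient obtained by retaining only the coefficients with indices prime to $N$. The **Hecke kernel** $\overline K_k(N,\varepsilon)\subset\overline S_k(N,-1)$ is spanned by the eigenforms whose eigenvalues do not occur in $\overline S_k(N,\varepsilon)$.

Carlton [C1, 5.6, 5.9, 6.3] proved that the eigenspaces in $\overline S_k(N,\varepsilon)$ are lines, that
$$\overline S_k(N,-1)\cong\overline S_k(N,\varepsilon)\oplus\overline K_k(N,\varepsilon),$$
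and that the kernel comes from pairs of forms with complex multiplication. He also gave a level-lowering method of Atkin–Lehner type [C2]. These results do not say which pairs of newforms occur at a given level.

For $N=p$ prime and $k=(2,2)$, he found a basis of the kernel using work of Hecke [C1, 8.4, 9.1]. Its dimension is $h(-p)^2$ if $3<p\equiv3\pmod 4$ and $\varepsilon$ is a square, and is zero otherwise.

Hermann [He] and Kani–Schanz [KS] computed the geometric genera for all $N$ by geometric methods. For maximal orders of real quadratic fields, Hammond–Hirzebruch [HH] expressed the corresponding differences of genera by products of class numbers. Labesse–Langlands [LL] developed the general theory that attributes such differences to dihedral representations.

### 1.2. New results

Consider pairs $(f_1,f_2)$ of normalized cuspidal newforms of weights $k_1,k_2$, of arbitrary levels, with mutually inverse nebentypus characters. Identify $(f_1,f_2)$ with $(f_1\otimes\eta,f_2\otimes\eta^{-1})$ for every Dirichlet character $\eta$. The conductor of $L(s,f_1\times f_2)$ depends only on the class, and is a square $c^2$.

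Write $\sigma_0$ for the number of divisors. For a negative discriminant $\Delta$, put $h_m(\Delta)=h(\Delta)$ if the number of units in the order of discriminant $\Delta$ divides $m$, and $h_m(\Delta)=0$ otherwise.

**Theorem A.** *Let $N,k_1,k_2\ge1$ and $\varepsilon\in(\mathbb Z/N)^\times$.*

1. *The $\mathbb T$-eigenspaces of $S_k(N,\varepsilon)$ correspond bijectively to the classes $(f_1,f_2)$ such that $c\mid N$ and $\eta(-\varepsilon)=1$ for every common self-twist $\eta$ of $f_1$ and $f_2$. (Such an $\eta$ has conductor dividing $c$.) The eigenspace has dimension $\sigma_0(N/c)$.*

2. *Such a class has a representative in which $f_1$ has level dividing $N^2$ and nebentypus of conductor dividing $N$. For any such representative, the image of the eigenspace in $\overline S_k(N,\varepsilon)$ is the line spanned by*
$$\sum_{\substack{\varepsilon m_1+m_2\equiv0\ (N)\\ (m_1m_2,N)=1}}a_{m_1}(f_1)a_{m_2}(f_2)\,q_1^{m_1}q_2^{m_2}.\tag{1}$$
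*Thus $\overline K_k(N,\varepsilon)$ has as a basis the series (1) on the component $-1$, taken over the classes with $c\mid N$ that have a common self-twist with $\eta(-\varepsilon)=-1$.*

3. *Suppose $k_1,k_2\ge2$. With $D$ running over negative fundamental discriminants dividing $N$, put*
$$\kappa_k(N,\varepsilon)=\sum_{\chi_D(\varepsilon)=1}\ \ \sum_{ab=N/|D|}h_{k_1+k_2-2}(Da^2)\,h_{k_1-k_2}(Db^2),$$
*where $\chi_D$ is the Kronecker character and $a,b\ge1$. Then*
$$\dim S_k(N,-1)-\dim S_k(N,\varepsilon)=\kappa_k(N,\varepsilon),$$
$$\dim\overline K_k(N,\varepsilon)=\sum_{M\mid N}\mu(N/M)\,\kappa_k(M,\varepsilon).$$

For $N=p$ and $k=(2,2)$, part 3 is Carlton's formula.

**Corollary.** *Let $N\ge5$ and $k_1=k_2\ge2$. If $-1$ is a square modulo $N$, then $\dim S_k(N,\varepsilon)$ is independent of $\varepsilon$. Otherwise it is maximal exactly when $-\varepsilon$ is a square, and minimal exactly when $\varepsilon$ is a square.*

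Carlton's surfaces belong to the order of discriminant $N^2$ in $\mathbb Q\times\mathbb Q$, and he suggested studying more general totally real orders. **Theorems B and C** (§§3–4) give the multiplicity and class number formulas for every order over the integers of a totally real field $F$ in a totally real quadratic étale $F$-algebra.

The new results are the local newvector theorem (Theorem 2), the exact multiplicities, and the resulting bases and formulas in this generality. The genus values of [He, KS, HH], the inequality $\dim S_k(N,-1)\ge\dim S_k(N,\varepsilon)$ and the evenness of the conductor exponents are not claimed as new.

The idea of locating a newvector through a functional equation is due to Jacquet, Piatetski-Shapiro and Shalika [JPSS1]; see also Roberts–Schmidt [RS]. Related test vectors for cuspidal pairs are constructed in [KM, Gr]. Our local theorem covers all generic representations whose central character is trivial on the base field, in every residue characteristic, and determines the fixed space at every level.

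Throughout, $t(y)=\operatorname{diag}(y,1)$ and $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. We use the standard theory of Whittaker models, Kirillov models and multiplicity one for $GL_2$ [JL].

## 2. The local newvector theorem

Let $F$ be a finite extension of $\mathbb Q_p$, with integers $\mathfrak o$, uniformizer $\varpi$ and residue cardinality $q$. Let $E$ be a quadratic extension of $F$ or $F\times F$. Write $\mathfrak o_E=\mathfrak o[\alpha]$ and $\delta=\alpha-\bar\alpha$, and let $d=v_F(\delta^2)$ be the discriminant exponent. For $n\ge0$, put
$$R_n=\mathfrak o+\varpi^n\mathfrak o_E,\qquad \mathbf K=GL_2(\mathfrak o),$$
$$U_n=\{g\in GL_2(R_n):\det g\in\mathfrak o^\times\}=SL_2(R_n)\mathbf K.$$
Let $J_n\subset GL_2(\mathfrak o_E)$ be the principal congruence subgroup modulo $\varpi^n$, with $J_0=GL_2(\mathfrak o_E)$. Then $GL_2(R_n)=\mathbf KJ_n$.

Let $\pi$ be an irreducible generic representation of $GL_2(E)$ whose central character is trivial on $F^\times$. By smoothness, $\pi^{\mathbf K}=\bigcup_n\pi^{U_n}$.

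Let $\operatorname{As}\pi$ be the tensor induction to $F$ of the Langlands parameter of $\pi$. In the split case this is the tensor product of the two parameters. Let $f(\pi)$ be its Artin conductor exponent. Twisting $\pi$ by a character trivial on $F^\times$ does not change $\operatorname{As}\pi$. In particular, $\operatorname{As}\tilde\pi=\operatorname{As}\pi$.

**Lemma 1.** *At most one character of $J_n$ of the form $\lambda\circ\det$ occurs in $\pi$. The same holds for a principal congruence subgroup in any irreducible smooth representation of $GL_2(F)$. Consequently $GL_2(R_n)$ acts on $\pi^{U_n}$ through a single character $\lambda\circ\det$.*

*Proof.* Suppose $\lambda_1\circ\det$ and $\lambda_2\circ\det$ occur, and let $e_1,e_2$ be their projectors. These commute with $GL_2(\mathfrak o_E)$. By irreducibility and the Cartan decomposition, $e_2\pi(g)e_1\ne0$ for some diagonal $g$. For $u\in\det J_n$, the matrix $t(u)$ lies in $J_n$ and commutes with $g$. Hence $\lambda_1(u)=\lambda_2(u)$. The proof for $GL_2(F)$ is identical.

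Finally, $GL_2(R_n)/U_n\cong R_n^\times/\mathfrak o^\times$ is compact abelian, and $J_n$ maps onto it. This gives the last assertion. ∎

Let $T$ be the operator on $\pi^{\mathbf K}$ given by the double coset $\mathbf Kt(\varpi)\mathbf K$ of the subgroup $GL_2(F)$.

**Theorem 2.** *We have $f(\pi)=d+2c$ for an integer $c=c(\pi)\ge0$.*

1. *There is $W^\circ\in\pi^{\mathbf K}$ such that, for every $n\ge0$, the vectors $T^jW^\circ$ with $0\le j\le n-c$ form a basis of $\pi^{U_n}$. In particular,*
$$\dim\pi^{U_n}=\max(0,n-c+1).$$

2. *Realize $\pi$ in its Whittaker model for a nontrivial additive character of $E/F$. If $\chi$ is a character of $E^\times/F^\times$ with $\pi\otimes\chi\cong\pi$, then $(\chi\circ\det)W=W$ for all $W\in\pi^{\mathbf K}$.*

### 2.1. Zeta integrals

Choose an additive character $\psi$ of $F$ of conductor $\mathfrak o$. We use the Whittaker model for $\psi_E(x)=\psi(\operatorname{Tr}(x/\delta))$. Since $\psi_E(a+b\alpha)=\psi(b)$ for $a,b\in F$, the annihilator of $R_n$ under the pairing $\psi_E(xy)$ is
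$$\varpi^{-n}\mathfrak o+\mathfrak o\alpha=\varpi^{-n}R_n.$$
A vector $W$ is determined by its Kirillov function $y\mapsto W(t(y))$ on $E^\times$, and $n(x)$ multiplies that function by $\psi_E(xy)$. Thus
$$W\text{ is fixed by all }n(x),\ x\in R_n\iff W(t(y))=0\text{ for all }y\notin\varpi^{-n}R_n.\tag{2}$$

Put $X=q^{1/2-s}$. For a Schwartz function $\Phi$ on $F^2$, define
$$\Psi(s,W,\Phi)=\int_{n(F)\backslash GL_2(F)}W(g)\,\Phi((0,1)g)\,|\det g|^s\,dg.$$
We use two established facts.

**(Z1)** These integrals converge for $\operatorname{Re}s\gg0$, and the quotients $\Psi(s,W,\Phi)/L(s,\operatorname{As}\pi)$ span $\mathbb C[X^{\pm1}]$. The inverse of the $L$-factor is a polynomial in $X$ with constant term 1.

**(Z2)** Put $\widetilde W(g)=W\big(\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right){}^tg^{-1}\big)$, and let $\widehat\Phi$ be the self-dual Fourier transform for $\psi$. There is a constant $\gamma\neq0$ such that
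$$\frac{\Psi(1-s,\widetilde W,\widehat\Phi)}{L(1-s,\operatorname{As}\tilde\pi)}=\gamma X^{f(\pi)-d}\,\frac{\Psi(s,W,\Phi)}{L(s,\operatorname{As}\pi)}.$$

In the split case these follow from [JPSS2] and the local Langlands correspondence. In the field case, (Z1) is due to Flicker, Kable, Anandavardhanan–Rajan and Matringe; see [Ma] and the introduction of [BP]. Statement (Z2) is [BP, Theorem 1], and is also proved for $GL_2$ in [CCI]. The factor $|\delta^{-1}|_E^{s-1/2}$ in [BP] is our $X^{-d}$.

### 2.2. Proof of Theorem 2

Let $\Phi_0$ be the characteristic function of $\mathfrak o^2$. For $W\in\pi^{\mathbf K}$, put
$$P_W(X)=\Psi(s,W,\Phi_0)/L(s,\operatorname{As}\pi).$$
With suitable measures, the Iwasawa decomposition gives
$$P_W(X)=\frac{L(s,\operatorname{As}\pi)^{-1}}{1-q^{-1}X^2}\sum_{m}W(t(\varpi^m))\,q^{m/2}X^m.\tag{3}$$
The prefactor is a power series with constant term 1.

**Step 1.** *If $W\ne0$ and $n\ge0$ is minimal with $W\in\pi^{U_n}$, then $P_W\ne0$ and its lowest exponent is $-n$.*

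By (2) and (3), it suffices to prove $W(t(\varpi^{-n}))\neq0$.

If $n=0$, Lemma 1 shows that $W$ is a twist of a spherical Whittaker function. Since $\psi_E$ has conductor $\mathfrak o_E$, we have $W(1)\ne0$.

Let $n\ge1$ and suppose $W(t(\varpi^{-n}))=0$. By Lemma 1, the Kirillov function vanishes on $\varpi^{-n}R_n^\times$. The ring $R_n$ is local, with maximal ideal $\varpi R_{n-1}$. Hence the Kirillov function is supported in $\varpi^{-(n-1)}R_{n-1}$.

By (2), $W$ is then fixed by the upper unipotent matrices over $R_{n-1}$. It is fixed by the lower ones too, because $\mathbf K$ contains the Weyl element. These matrices generate $SL_2$ of the semilocal ring $R_{n-1}$. So $W\in\pi^{U_{n-1}}$, contrary to minimality.

In particular, $W\mapsto P_W$ is injective. Let $\mathcal M$ be its image.

**Step 2.** *$\mathcal M$ is stable under multiplication by $X+X^{-1}$.*

For $y\in F^\times$, the usual coset representatives give
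$$(TW)(t(y))=qW(t(\varpi y))+W(t(y/\varpi)).$$
By (3), $P_{TW}=q^{1/2}(X+X^{-1})P_W$.

**Step 3.** *The elements of $\mathcal M$ have no common zero in $\mathbb C^\times$.*

Take any $W\in\pi$ and any $\Phi$. Averaging $\Phi$ over the scalars $\mathfrak o^\times$ does not change $\Psi(s,W,\Phi)$. The averaged function is a linear combination of characteristic functions of lattices, because for a lattice $\Lambda$ and $v\notin\Lambda$,
$$\mathfrak o^\times v+\Lambda=(\mathfrak ov+\Lambda)\smallsetminus(\varpi\mathfrak ov+\Lambda).$$
The characteristic function of a lattice is $\Phi_0(\,\cdot\,h)$ for some $h\in GL_2(F)$, and
$$\Psi(s,W,\Phi_0(\,\cdot\,h))=|\det h|^{-s}\,\Psi(s,\pi(h^{-1})W,\Phi_0).$$
On the right we may average the vector over $\mathbf K$. By (Z1), $\mathcal M$ therefore generates the unit ideal of $\mathbb C[X^{\pm1}]$.

**Step 4.** *Determination of $\mathcal M$.*

For $W\in\pi^{\mathbf K}$ and $y\in F^\times$, invariance under $F^\times\mathbf K$ gives $\widetilde W(t(y))=W(t(y))$. Hence $\widetilde W=W$ on $GL_2(F)$. Since $\widehat\Phi_0=\Phi_0$, (Z2) becomes
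$$P(X^{-1})=\gamma X^{f(\pi)-d}P(X)\qquad(P\in\mathcal M).$$
Step 3 at $X=1$ gives $\gamma=1$. At $X=-1$ it gives $f(\pi)-d=2c$ with $c\in\mathbb Z$.

Thus $X^c\mathcal M\subset\mathbb C[X+X^{-1}]$. By Steps 2 and 3 it is an ideal without a common zero, so
$$\mathcal M=X^{-c}\,\mathbb C[X+X^{-1}].$$
Define $W^\circ$ by $P_{W^\circ}=X^{-c}$. Step 1 shows that $c\ge0$. It also shows that, for a polynomial $Q$ of degree $j$, the vector $Q(T)W^\circ$ lies in $\pi^{U_n}$ exactly when $c+j\le n$. This proves part 1.

For part 2, the function $(\chi\circ\det)W$ lies in $\pi^{\mathbf K}$ by uniqueness of the Whittaker model. It agrees with $W$ on $GL_2(F)$, so it equals $W$ by Step 1. Changing the additive character amounts to left translation by $t(b)$ with $b\in F^\times$, and $\chi(b)=1$. ∎

## 3. Global multiplicities

Now let $F$ be a totally real number field, and let $E$ be a totally real quadratic extension of $F$ or $F\times F$. Every $\mathcal O_F$-order in $E$ has the form
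$$R=\mathcal O_F+\mathfrak n\mathcal O_E,\qquad\operatorname{disc}R=\mathfrak n^2\mathfrak d_{E},$$
where $\mathfrak d_E$ is the discriminant relative to $F$.

Let $G\subset\operatorname{Res}_{E/F}GL_2$ be the subgroup with determinant in $\mathbb G_m$, and put $U=GL_2(\widehat R)\cap G(\mathbb A_{F,f})$. Fix a weight $k$, consisting of a positive integer at each real place of $E$. For a finite idele $x$ of $E$, let $S_k(R,x)$ be the space of holomorphic cusp forms of weight $k$ on
$$G(F)\mathbb A_F^\times\backslash G(\mathbb A_F)/t(x)Ut(x)^{-1}.$$
Conjugation by $t(x)$ makes all these spaces modules over the Hecke algebra of $(G(\mathbb A_{F,f}),U)$.

For $F=\mathbb Q$, strong approximation identifies $S_k(R,x)$ with the classical cusp forms for
$$SL_2(E)\cap\begin{pmatrix}R&\mathfrak a\\ \mathfrak a^{-1}&R\end{pmatrix},\qquad\mathfrak a=E\cap x\widehat R.\tag{4}$$

Let $E_\infty^+$ be the totally positive part of $(E\otimes_{\mathbb Q}\mathbb R)^\times$. Let $\mathcal S$ be the space of holomorphic cusp forms of weight $k$ and arbitrary level on
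$$GL_2(E)\mathbb A_F^\times E_\infty^+\backslash GL_2(\mathbb A_E).$$
By multiplicity one, $\mathcal S=\bigoplus_\pi\mathcal S_\pi$ with $\mathcal S_\pi\cong\pi_f$, the sum running over distinct cuspidal representations. Theorem 2 defines an integral ideal $\mathfrak c(\pi)$ by
$$\operatorname{cond}(\operatorname{As}\pi)=\mathfrak c(\pi)^2\mathfrak d_E.$$

Let $\mathcal X$ be the group of finite-order Hecke characters of $E$ trivial on $\mathbb A_F^\times$. It acts on $\mathcal S^U$ by $\chi\cdot\phi=(\chi\circ\det)\phi$, permuting the summands. Let $\mathcal X_\pi$ be the stabilizer of $\pi$.

Choose $\delta\in E^\times$ with $\bar\delta=-\delta$, and let $x_0$ be the finite part of the idele $\delta^{-1}$. For $F=\mathbb Q$ and $\delta=\sqrt{\operatorname{disc}R}$, the ideal attached to $x_0$ is the inverse different of $R$.

**Theorem B.** *As a Hecke module,*
$$S_k(R,x)\cong\bigoplus_{[\pi]}\pi_f^U.$$
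*The sum is over the $\mathcal X$-orbits such that $\mathfrak c(\pi)\mid\mathfrak n$ and $\chi(x/x_0)=1$ for all $\chi\in\mathcal X_\pi$. The summand of $\pi$ has dimension $\sigma_0(\mathfrak n/\mathfrak c(\pi))$. In particular, every $S_k(R,x)$ is a direct summand of $S_k(R,x_0)$.*

We will use Chevalley's theorem [Ch]: every finite-index subgroup of the unit group of a number field contains all units congruent to 1 modulo some positive integer. The same statement follows for products of number fields.

**Lemma 3.** *The map $r_x:\mathcal S^U\to S_k(R,x)$ defined by $(r_x\phi)(g)=\phi(gt(x))$ is surjective. Its kernel is spanned by the elements $\chi\cdot\phi-\chi(x)\phi$, for $\chi\in\mathcal X$ and $\phi\in\mathcal S^U$.*

*Proof.* Write $t=t(x)$. Let $V_m\subset GL_2(\widehat R)$ be the principal congruence subgroup modulo $m\widehat R$, and put $H_m=\mathbb A_F^\times E_\infty^+\det V_m$. Since $G(\mathbb A_F)$ contains $SL_2(\mathbb A_E)$,
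$$\Omega_m:=GL_2(E)E_\infty^+G(\mathbb A_F)\,tV_m=\{h:\det h\in xE^\times H_m\}.$$

The stated elements clearly lie in the kernel. Conversely, suppose $r_x\phi=0$, and choose $m$ such that $V_m$ fixes $\phi$. Then $\phi$ vanishes on $\Omega_m$. The indicator of $\Omega_m$ is the average of $\chi(x)^{-1}\chi\circ\det$ over the characters of the finite group $\mathbb A_E^\times/E^\times H_m$. So $\phi$ is the average of the elements $\phi-\chi(x)^{-1}\chi\cdot\phi$.

For surjectivity, let $R_+^\times$ denote the totally positive units of $R$. By Chevalley's theorem, choose $m$ so that every unit congruent to 1 modulo $m$ lies in $(R_+^\times)^4$. If $\alpha\in E^\times\cap H_m$, then $\alpha/\bar\alpha$ is such a unit, say $u^4$ with $u\in R_+^\times$. Positivity forces $u\bar u=1$, so $\alpha/u^2\in F^\times$. Thus
$$E^\times\cap H_m\subset F^\times(R_+^\times)^2.\tag{5}$$

Given $f\in S_k(R,x)$, set $\phi=0$ outside $\Omega_m$, and
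$$\phi(\gamma zgtv)=f(g)\qquad(\gamma\in GL_2(E),\ z\in E_\infty^+,\ g\in G(\mathbb A_F),\ v\in V_m).$$
To see that this is well defined, suppose $g'=\gamma zgtvt^{-1}$ also lies in $G(\mathbb A_F)$. Then $\det\gamma\in H_m$. By (5), $\gamma=u\gamma'$ with $u\in R_+^\times$ and $\gamma'\in G(F)$. Hence
$$g'=\gamma'g\cdot(u_\infty z)\cdot t\,(u_fv)\,t^{-1}.$$
The archimedean factor $u_\infty z$ and the finite factor $t\,(u_fv)\,t^{-1}$ both lie in $G(\mathbb A_F)$. They therefore lie in $F_\infty^+$ and $tUt^{-1}$ respectively, and $f(g')=f(g)$.

The function $\phi$ is invariant under $V_m$ and $\mathbb A_F^\times$. It is invariant under $U$ because $U$ normalizes $V_m$. On each coset of $SL_2(E_\infty)$ it is zero or a translate of $f$. Its constant terms are zero or constant terms of $f$ along rational unipotent radicals, and so vanish. Thus $\phi\in\mathcal S^U$ and $r_x\phi=f$. ∎

**Lemma 4.** *Each $\chi\in\mathcal X_\pi$ acts on $\mathcal S_\pi^U$ by the scalar $\chi(x_0)$.*

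*Proof.* Use the additive character $\psi_F(\operatorname{Tr}_{E/F}(\,\cdot\,/\delta))$, where the archimedean components of $\psi_F$ are $e^{2\pi iy}$. A form $\phi\in\mathcal S^U_\pi$ is determined by its Whittaker function $W_\infty W_f$. The Whittaker function of $\chi\cdot\phi$ is obtained by multiplying by $\chi\circ\det$.

By Theorem 2(2), the finite part is unchanged. By holomorphy, $W_\infty(h)$ vanishes unless $\det h/\delta$ is totally positive. So the infinite part is multiplied by $\chi_\infty(\delta)=\chi(x_0)$. ∎

*Proof of Theorem B.* By Lemma 3, $S_k(R,x)$ is the largest quotient of $\mathcal S^U$ on which $\mathcal X$ acts through $\chi\mapsto\chi(x)$.

The part of $\mathcal S^U$ belonging to one orbit is induced from the $\mathcal X_\pi$-module $\mathcal S_\pi^U$. Its contribution is therefore the corresponding quotient of $\mathcal S_\pi^U$ for the group $\mathcal X_\pi$. By Lemma 4, this is all of $\mathcal S_\pi^U$ if $\chi(x)=\chi(x_0)$ on $\mathcal X_\pi$, and zero otherwise.

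The map $r_x$ is Hecke equivariant, and Theorem 2(1) gives the dimension of $\pi_f^U$. ∎

## 4. The class number formula

Fix an $F$-algebra map $E\to\overline F$, and extend each real place $v$ of $F$ to an embedding $\overline F\to\mathbb C$. These choices order the two places of $E$ above $v$. Call their weights $k_v,k_v'$. For a quadratic étale $F$-algebra $A$, let $\eta_A$ be its Hecke character, which is trivial if $A$ is split.

Let $K\subset\overline F$ be a totally imaginary quadratic extension of $F$, and let $\mathcal O\subset K$ be an $\mathcal O_F$-order. For a tuple of integers $m=(m_v)$, let $h_m(\mathcal O)$ count the characters of
$$\mathbb A_K^\times/K^\times\mathbb A_F^\times\widehat{\mathcal O}^\times$$
of **type** $m$, meaning that their archimedean components are $(z/|z|)^{m_v}$. This number is either zero or the relative class number $|\operatorname{coker}(\operatorname{Pic}\mathcal O_F\to\operatorname{Pic}\mathcal O)|$. For $F=\mathbb Q$ it is the number $h_m(\operatorname{disc}\mathcal O)$ of §1.

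**Theorem C.** *If all weights are at least 2, then*
$$\dim S_k(R,x_0)-\dim S_k(R,x)=\frac14\sum_{(\mathcal O_1,\mathcal O_2)}\ \sum_{l,l'}h_{l+l'}(\mathcal O_1)\,h_{l-l'}(\mathcal O_2).$$
*Here $l_v=\pm(k_v-1)$ and $l'_v=\pm(k'_v-1)$, with all choices of signs. The outer sum is over ordered pairs of $\mathcal O_F$-orders in totally imaginary quadratic extensions $K_1,K_2\subset\overline F$ such that*
$$\operatorname{disc}\mathcal O_1\cdot\operatorname{disc}\mathcal O_2=\operatorname{disc}R,\qquad\eta_{K_1}\eta_{K_2}=\eta_E,\qquad\eta_{K_1}(N_{E/F}(x/x_0))=-1.$$

*Proof.* Write $C_A=\mathbb A_A^\times/A^\times$.

**Step 1: self-twists.** We use the following standard facts [JL, LL], factor by factor when $E$ is split. A cuspidal $\pi$ with a nontrivial self-twist $\chi$ is the automorphic induction $\pi(\theta)$ of a Hecke character of the quadratic extension $L/E$ defined by $\chi$. The character $\theta$ is unique up to $\operatorname{Aut}(L/E)$. The central character of $\pi(\theta)$ is $\chi\cdot\theta|_{C_E}$.

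Let $1\ne\chi\in\mathcal X_\pi$. In the split case, both components of $\chi$ are nontrivial. The archimedean parameters of $\pi$ are irreducible, so $\chi$ is odd at every real place. The product of two such characters is even, hence trivial. Thus $\mathcal X_\pi=\{1,\chi\}$.

Since $\chi$ is quadratic and trivial on $C_F$, it is invariant under the conjugation of $E/F$. So $\chi=\eta\circ N_{E/F}$, with $\eta^2=\chi|_{C_F}=1$. Write $\eta=\eta_{K_1}$ and $\eta\eta_E=\eta_{K_2}$. Both fields are totally imaginary. A given $\chi$ arises from two ordered pairs $(K_1,K_2)$ if $E$ is a field, and from one if $E$ is split.

Fix such a pair. Then $L=E\otimes_FK_1$ has commuting involutions $\sigma$ and $\rho$, coming from $E$ and $K_1$ respectively. The fixed algebras of $\sigma,\sigma\rho,\rho$ are $K_1,K_2,E$. At a real place of $F$,
$$L_v=\mathbb C^2,\qquad K_{1,v}=\{(z,z)\},\qquad K_{2,v}=\{(z,\bar z)\}.$$
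Let $\Theta$ be the set of characters of $C_L/C_F$ with
$$\theta_v(z,z')=(z/|z|)^{l_v}(z'/|z'|)^{l'_v}$$
for some $l,l'$ as in the theorem. The representations in $\mathcal S$ with self-twist $\chi$ are exactly the $\pi(\theta)$ with $\theta\in\Theta$. They are cuspidal because $l_v,l_v'\ne0$. Twisting by $\lambda\in\mathcal X$ multiplies $\theta$ by $\lambda\circ N_{L/E}$.

**Step 2: parametrization.** We claim that
$$\theta\longmapsto(\xi_1,\xi_2)=(\theta|_{C_{K_1}},\theta|_{C_{K_2}})$$
is a bijection from $\Theta/\mathcal X$ to the pairs of characters of $C_{K_1}/C_F$ and $C_{K_2}/C_F$ of types $(l+l',l-l')$, for the allowed $l,l'$. It is well defined because $N_{L/E}$ restricts to $N_{K_i/F}$.

For injectivity, let $\beta$ be a quotient of two elements of $\Theta$ that is trivial on both $C_{K_i}$. Then $\beta^\sigma=\beta^{-1}=\beta^{\sigma\rho}$, so $\beta^\rho=\beta$. Hence $\beta=\lambda\circ N_{L/E}$ for a Hecke character $\lambda$ of $E$. This character is trivial on $E_\infty^+$, so it has finite order. Moreover,
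$$\lambda|_{C_F}\in\{1,\eta_{K_1}\}\cap\{1,\eta_{K_2}\}.$$
If $E$ is a field, this intersection is trivial. If $E$ is split, we may multiply one component of $\lambda$ by $\eta_{K_1}$ without changing $\beta$. In both cases we can take $\lambda\in\mathcal X$.

For surjectivity, note that $C_{K_1}\cap C_{K_2}=C_F$ inside $C_L$, since $C_{K_1}^\rho=C_F$. The compact group $C_{K_1}/C_F\times C_{K_2}/C_F$ therefore embeds in $C_L/C_F$. So any pair $(\xi_1,\xi_2)$ extends to a unitary character $\theta$ of $C_L/C_F$.

It remains to adjust $\theta$ at infinity. Put $\omega=\theta|_{C_E}$, so that $\omega^\sigma=\omega^{-1}$. The character $y\mapsto\omega(y^{-1/4})$ of $E_\infty^+$ is trivial on a finite-index subgroup of the totally positive units. By Chevalley's theorem it extends to a Hecke character $\nu$ of $E$. Multiply $\theta$ by $(\nu/\nu^\sigma)\circ N_{L/E}$. This preserves $\xi_1,\xi_2$ and makes $\theta$ trivial on $E_\infty^+$. The types of $\xi_1,\xi_2$ then force $\theta$ to have type $(l,l')$. This proves the claim.

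**Step 3: conductors.** We have
$$\operatorname{As}\pi(\theta)=\operatorname{Ind}_{K_1}^F\xi_1\oplus\operatorname{Ind}_{K_2}^F\xi_2.\tag{6}$$
In the split case, this is Mackey's formula
$$\operatorname{Ind}\theta_1\otimes\operatorname{Ind}\theta_2=\operatorname{Ind}(\theta_1\theta_2)\oplus\operatorname{Ind}(\theta_1\theta_2^\rho).$$
In the field case, write $\operatorname{Ind}_L^F\theta$ as a sum of lines $\ell_1,\ell_\rho,\ell_\sigma,\ell_{\sigma\rho}$. The Asai representation is the subspace $(\ell_1+\ell_\rho)(\ell_\sigma+\ell_{\sigma\rho})$ of its symmetric square. The four lines in this subspace form two orbits, represented by $\ell_1\ell_\sigma$ and $\ell_1\ell_{\sigma\rho}$. Their stabilizers are the Weil groups of $K_1$ and $K_2$. These act by $\theta$ composed with the transfer, that is, by $\xi_1$ and $\xi_2$. This proves (6).

The conductor of $\xi_i$ has the form $\mathfrak b_i\mathcal O_{K_i}$ with $\mathfrak b_i\subset\mathcal O_F$. This is automatic at an inert prime. At a split prime, the two components of $\xi_i$ are mutually inverse. At a ramified prime, the unit groups of levels $2j$ and $2j+1$ agree modulo units of the base field, so the exponent is even.

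It follows that $\xi_i$ is trivial on the adelic units of $\mathcal O_F+\mathfrak b\mathcal O_{K_i}$ exactly when $\mathfrak b_i\mid\mathfrak b$. The conductor formula for induced representations and (6) give
$$\mathfrak c(\pi(\theta))^2\,\mathfrak d_E=(\mathfrak d_{K_1}\mathfrak b_1^2)(\mathfrak d_{K_2}\mathfrak b_2^2).\tag{7}$$

**Step 4: counting.** In the double sum of the theorem, $(\xi_1,\xi_2)$ is counted once for each pair of orders of conductors $\mathfrak b_1\mathfrak e_1$ and $\mathfrak b_2\mathfrak e_2$, with $\mathfrak e_i$ integral, whose discriminants multiply to $\operatorname{disc}R$. By (7), the condition is
$$\mathfrak e_1\mathfrak e_2\,\mathfrak c(\pi(\theta))=\mathfrak n.$$
The number of solutions is $\dim\pi(\theta)_f^U$, by Theorem 2.

The group $\operatorname{Aut}(L/E)$ acts freely on the types $(l,l')$, hence on $\Theta/\mathcal X$. It has order 2 if $E$ is a field and order 4 if $E$ is split. Taking account of the choices of $(K_1,K_2)$ in Step 1, each orbit $[\pi]$ therefore arises exactly four times.

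Finally, the condition $\eta_{K_1}(N_{E/F}(x/x_0))=-1$ says that $\chi(x/x_0)=-1$. By Theorem B, it selects exactly the orbits missing from $S_k(R,x)$. ∎

For $F=\mathbb Q$, the four choices of signs contribute equally, because $h_m=h_{-m}$ and the two orders can be interchanged. Also $\eta_{K_1}(Nx_0)=-1$, since $N\delta<0$. Thus, for the order $R$ of any positive discriminant $\Delta$, square or not,
$$\dim S_k(R,x_0)-\dim S_k(R,x)=\sum_{\substack{\Delta_1\Delta_2=\Delta\\ \eta_{\mathbb Q(\sqrt{\Delta_1})}(Nx)=1}}h_{k_1+k_2-2}(\Delta_1)\,h_{k_1-k_2}(\Delta_2).\tag{8}$$
The sum is over ordered pairs of negative discriminants, not necessarily fundamental.

## 5. Proof of Theorem A and the Corollary

Take $F=\mathbb Q$, $E=\mathbb Q^2$, $\mathfrak n=(N)$ and $\delta=(1,-1)$. Lift $\varepsilon$ to $\widehat{\mathbb Z}^\times$ and put $x=(\varepsilon,1)$. Then (4) is $\Gamma_\varepsilon(N)$.

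The representations $\pi=\pi_1\otimes\pi_2$ in $\mathcal S$ correspond to the pairs of newforms in §1.2. The group $\mathcal X$ consists of the pairs $(\eta,\eta^{-1})$, and $\mathfrak c(\pi)=(c)$. For a self-twist $\chi=(\eta,\eta)$ we have $\chi(x/x_0)=\eta(-\varepsilon)$. So Theorem B gives a direct sum decomposition with the indexing and dimensions stated in part 1. We must show that its summands are the $\mathbb T$-eigenspaces, and compute their Fourier coefficients.

**Representatives.** Suppose $c\mid N$, and let $J(N)\subset GL_2(\widehat{\mathbb Z})$ be the principal congruence subgroup. By Lemma 1, $GL_2(\widehat R)$ acts on $\mathcal S_\pi^U$ through $\lambda\circ\det$, for a character $\lambda$ of $\widehat R^\times/\widehat{\mathbb Z}^\times$. This character extends to an element of $\mathcal X$, so after twisting we may assume $\lambda=1$. Then $\pi_1^{J(N)}\ne0$.

Choose in this space an eigenvector for $t(\widehat{\mathbb Z}^\times)$. A further twist by a character modulo $N$ makes it invariant under that group. Its translate by $t(1/N)$ is then fixed by the adelic group $\Gamma_1(N^2)$. Hence $f_1$ has level dividing $N^2$ and nebentypus of conductor dividing $N$.

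Conversely, any representative with these two properties has $\pi_1^{J(N)}\neq0$, by translating its newvector. Since $\pi_1$ also contains the character $\lambda(\det(\cdot),1)$ of $J(N)$, Lemma 1 forces $\lambda=1$. Fix such a representative.

Lemma 1 also shows that every self-twist of $\pi_1$ has conductor dividing $N$. Taking $N=c$ proves the parenthetical statement in part 1.

**Eigenvalues.** Carlton's operators are the usual operators $T_{n_1}\times T_{n_2}$ on
$$\mathcal S^{GL_2(\widehat R)}=\prod_\varepsilon S_k(N,\varepsilon),$$
and they preserve each factor when $n_1\equiv n_2\pmod N$ [C1, §§4, 7]. As $\lambda=1$, they act on the summand $r_x(\mathcal S_\pi^U)$ by $a_{n_1}(f_1)a_{n_2}(f_2)$.

Suppose two classes give the same eigenvalues. By orthogonality, their representatives give the same function
$$(n_1,n_2)\longmapsto\sum_{\eta\bmod N}\eta(n_1)\eta(n_2)^{-1}a_{n_1}(f_1)a_{n_2}(f_2)$$
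on all pairs prime to $N$. Distinct newforms of level supported on the primes dividing $N$ have linearly independent sequences $(a_n)_{(n,N)=1}$, by strong multiplicity one and independence of characters. Hence the two pairs are twists of each other. This completes part 1.

**Fourier coefficients.** Let $\phi\in\mathcal S_\pi^U$. Its finite Whittaker function is $W_f=W_NW^N$, where $W^N$ is the normalized spherical function away from $N$. Up to a fixed nonzero constant, the coefficient of $q_1^{m_1}q_2^{m_2}$ in $r_x\phi$ is
$$m_1^{k_1/2}m_2^{k_2/2}\,W_f\big(t(\varepsilon m_1/N,\,-m_2/N)\big).$$

Suppose $(m_1m_2,N)=1$. By (2), this vanishes unless $\varepsilon m_1+m_2\equiv0\pmod N$. If the congruence holds, then $(\varepsilon m_1,-m_2)$ is a unit of $R\otimes\mathbb Z_p$ for all $p\mid N$. Since $\lambda=1$, the coefficient is then
$$W_N(t(1/N))\,a_{m_1}(f_1)a_{m_2}(f_2).$$

By Step 1 of §2.2, the first factor is nonzero if the component of $\phi$ at each $p\mid N$ is $T^{v_p(N/c)}W^\circ$. The series (1) therefore represents an element of $\overline S_k(N,\varepsilon)$ spanning the image of the eigenspace.

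We check that it is nonzero. By orthogonality, its coefficients are a fixed nonzero multiple of
$$\sum_{\eta\bmod N}\eta(-\varepsilon)\,a_{m_1}(f_1\otimes\eta)\,a_{m_2}(f_2\otimes\eta^{-1}).$$
The pair $(f_1,f_2)$ occurs here with positive coefficient, because every common self-twist has $\eta(-\varepsilon)=1$. Linear independence shows that the series is nonzero. This proves part 2.

**Dimensions.** Apply (8) with $\Delta=N^2$. The factorizations are $\Delta_1=Da^2$, $\Delta_2=Db^2$ with $|D|ab=N$, and the condition on $x$ is $\chi_D(\varepsilon)=1$. The sum is empty for $\varepsilon=-1$. This gives the first formula in part 3.

A class missing from the component $\varepsilon$ contributes $\sigma_0(N/c)$ to that difference. It contributes 1 to $\dim\overline K_k(M,\varepsilon)$ for each $M$ with $c\mid M\mid N$. Hence
$$\kappa_k(N,\varepsilon)=\sum_{M\mid N}\dim\overline K_k(M,\varepsilon),$$
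and Möbius inversion finishes the proof. ∎

In weights at least 2, equation (7) makes the basis in part 2 explicit. The forms $f_i$ are the theta series of unitary Hecke characters $\theta_i$ of $\mathbb Q(\sqrt D)$ of types $k_i-1$, where $\chi_D(\varepsilon)=1$ and $\theta_1\theta_2$ is trivial on $\mathbb A_{\mathbb Q}^\times$. If $(a)$ and $(b)$ are the conductors of $\theta_1\theta_2$ and $\theta_1\theta_2^\rho$, the pair occurs exactly when $|D|ab$ divides $N$.

*Proof of the Corollary.* The inner sum in $\kappa_k$ is positive for every $D\mid N$. Indeed, the term with $b=1$ has $|Da^2|\ge N>4$, so both of its factors are positive.

The $\chi_D$ are precisely the odd quadratic characters modulo $N$. There are none if $-1$ is a square, and the dimension is then constant. Otherwise they generate the group of quadratic characters modulo $N$. The dimension is maximal exactly when all $\chi_D(-\varepsilon)=1$, and minimal exactly when all $\chi_D(\varepsilon)=1$. These conditions say that $-\varepsilon$, respectively $\varepsilon$, is a square. ∎

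**Examples in weight $(2,2)$.** For $N=8$, the discriminants $-4$ and $-8$ each contribute 1. Thus $\kappa=2,1,1,0$ for $\varepsilon=1,3,5,7$. This agrees with the classification in [KS], where these surfaces are respectively rational, K3, K3 and properly elliptic.

For $N=12$, the discriminant $-3$ contributes $h(-48)h(-3)+h(-12)^2=3$, and $-4$ contributes $h(-36)h(-4)=2$. Since the component $\varepsilon=1$ is a K3 surface [KS], the genera for $\varepsilon=1,5,7,11$ are $1,4,3,6$. The Hecke kernel for $\varepsilon=1$ has dimension $\kappa(12,1)-\kappa(6,1)=4$.
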